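\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Ga{\Gamma}
\def\F{{\mathcal F}}
\def\tor{{\rm tor}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title{The absence of rational points on homogeneous spaces is diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $K$ be a number field. Given a family of homogeneous spaces of linear groups with connected stabilizers, we show that the parameters whose fibre has no $K$-point form a diophantine set. In particular, for every action of a linear $K$-group $G$, the relation of lying in distinct $G(K)$-orbits is diophantine, and so is the set of non-norms of any finite extension of $K$. The proof uses abelianization and a diophantine description of the non-vanishing of the Poitou--Tate pairing.

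\section{Introduction}

Let $K$ be a number field and $B$ a $K$-variety. A subset of $B(K)$ is \emph{diophantine} if it is the image of $W(K)$ for some morphism of $K$-varieties $W\to B$. When $B$ is an affine space, these are the existentially definable sets. For a morphism $X\to B$, put
\[ N(X/B)=\{b\in B(K) : X_b(K)=\emptyset\}. \]
When is $N(X/B)$ diophantine? In other words, when is the insolubility of a family of equations equivalent to the solubility of another family? This is not expected in general: $\Q\setminus\Z$ is diophantine over $\Q$ by a theorem of Koenigsmann \cite{Ko}, while Mazur's conjecture \cite{Ma} implies that $\Z$ is not.

The answer is positive for finite morphisms. This is due to Poonen for non-squares \cite{Po}, to Colliot-Th\'el\`ene and Van Geel for non-$n$-th powers \cite{CV}, and to Dittmann in general \cite{Di}. It is also positive for norm equations from quadratic extensions (Koenigsmann \cite{Ko}, Eisentr\"ager and Morrison \cite{EM}) and from cyclic extensions of square-free degree (Morrison \cite{Mo}). Recently Hu \cite{Hu} settled the case of Severi--Brauer varieties of any dimension.

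In all these cases, an irreducible component of a fibre that has no rational point already has no point in some completion of $K$. This fails for general homogeneous spaces, starting with norm equations from biquadratic fields. In this paper we answer the question for all torsors under linear groups, and for all homogeneous spaces with connected stabilizers. The group may be disconnected and may vary with the parameter.

\begin{theo}\label{main}
Let $K$ be a number field, $X\to B$ a morphism of $K$-varieties, and $G$ an affine $B$-group scheme of finite type acting on $X$. Assume that every non-empty geometric fibre $X_b$ is a homogeneous space of $G_b$ with connected stabilizers. Then $N(X/B)$ is diophantine.
\end{theo}

Consequences for orbits, norms and elementary extensions of $K$ are given in section~\ref{appl}. The proof has three steps.

\begin{itemize}
\item Certain conditions imposed at \emph{all} places outside a fixed finite set are diophantine. These include the local triviality of a cohomology class (Proposition~\ref{htwo}, Corollary~\ref{hone}) and restrictions on decomposition groups (Theorem~\ref{decomp}). To deal with real places we use a Ch\^atelet surface, a tool introduced in this subject by Poonen \cite{Po}.

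\item The non-vanishing of a class in $H^2(K,M)$ is diophantine, uniformly in the finite Galois module $M$ (Theorem~\ref{nonzero}). For a locally trivial class, we concentrate the Poitou--Tate pairing at one fixed place and use the first step to certify that the other places contribute nothing.

\item Borovoi's abelianization method \cite{Bo1,Bo2} reduces Theorem~\ref{main} to the second step (section~\ref{homog}).
\end{itemize}

\paragraph{Notation and conventions.}
A variety is a separated scheme of finite type over a field. A homogeneous space is a non-empty smooth variety with a group action that is transitive on geometric points. The absolute Galois group of $K$ is denoted by $\Ga_K$.

Let $F$ be an \'etale $K$-algebra. A place of $F$ is a place of one of its field factors. If $S$ is a set of places of $K$, we write $w\in S$ when $w$ lies above a place of $S$. Let $\Ga$ be a finite group and $L$ a Galois $\Ga$-algebra over $F$. A place $w$ of $F$ has a decomposition group $D_w\subset\Ga$, defined up to conjugation. A finite $\Ga$-module $M$ and a class $c\in H^i(\Ga,M)$ give, by twisting, a class $c_L\in H^i(F,M_L)$. For $i=2$, we have $c_L=0$ if and only if $L$ lifts to a Galois algebra under the extension of $\Ga$ by $M$ defined by $c$ (\cite{NSW}, III.5).

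We shall consider structures made of an \'etale $K$-algebra $F$ together with Galois algebras over $F$, Azumaya algebras over $F$, and finitely many elements. Once the degrees and the finite groups are fixed, a choice of bases describes such a structure by a tuple of structure constants. These tuples are the $K$-points of a constructible set. An isomorphism-invariant property is called \emph{diophantine} if, for each choice of the degrees and groups, the tuples that have it form a diophantine set.

Diophantine properties are stable under finite conjunctions and disjunctions, and under existential quantification over structures of bounded degree and over homomorphisms between them. Tensor products, fixed algebras $L^H$ and induced Galois algebras can be used in diophantine definitions, since they are characterized by the existence of suitable linear maps. In particular, the equality of two Brauer classes is diophantine, and so is the condition $c_L=0$ for $c\in H^2(\Ga,M)$.

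\section{Conditions at almost all places}\label{almost}

In this section $\ell$ is a prime. We fix a finite set $S$ of places of $K$ which contains the archimedean places and those dividing $6\ell$, and which has an even number of finite places. We call such a set \emph{$\ell$-admissible}. Conditions at the places of $S$ cause no difficulty.

\begin{lem}\label{fixed}
a) Let $v$ be a place of $K$ and let $\Sigma\subset K_v^m$ be first-order definable in the field $K_v$ with parameters from $K$. Then $\Sigma\cap K^m$ is diophantine.

b) A property of structures that depends only on their isomorphism classes over the fields $K_v$, $v\in S$, is diophantine.
\end{lem}

\begin{proof}
a) For $v$ finite this is a theorem of Poonen (\cite{Po}, \S1). For $v$ archimedean, quantifier elimination leaves only the condition $x\geq0$ at a real place $v$. Choose $c\in K$ positive at $v$ and negative at the other real places. By the Hasse--Minkowski theorem, $x\geq 0$ at $v$ if and only if $x=\sum_{i=1}^4(y_i^2+cz_i^2)$ with $y_i,z_i\in K$.

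b) There are finitely many isomorphism classes over $K_v$ of structures of given degrees and groups. Each class that contains a $K$-structure is definable with parameters from $K$. Now apply a).
\end{proof}

The next two lemmas allow us to ignore the finite and the real places of $S$ respectively.

\begin{lem}\label{killfinite}
For every $N\geq1$ there is an \'etale $K$-algebra $E$ such that
\begin{enumerate}
\item above every $v\notin S$ there is a place of $E$ of local degree one;
\item all local degrees of $E$ above the finite places of $S$ are divisible by $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta\in\Br K$ have invariant $1/N$ at half of the finite places of $S$, invariant $-1/N$ at the other half, and invariant zero elsewhere. By the Artin--Schreier theorem, the closed subgroup generated by an element $g\in\Ga_K$ has order two or is torsion-free. Its fixed field is therefore real closed or of cohomological dimension at most one. In both cases it splits $\delta$. Hence some finite extension $K_g/K$ fixed by $g$ splits $\delta$.

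By compactness, finitely many of the open subgroups $\Ga_{K_g}$ cover $\Ga_K$. Looking at Frobenius elements, we see that almost every $v$ has a place of local degree one in one of these finitely many fields. For each remaining $v\notin S$, the class $\delta$ is split by $K_v$, hence by a finite extension of $K$ contained in $K_v$. Let $E$ be the product of all the fields so obtained. It satisfies 1 by construction, and it satisfies 2 because it splits $\delta$.
\end{proof}

\begin{lem}\label{chatelet}
Let $F$ be a number field. Consider the solutions in $F$ of
\begin{equation}\label{surface}
y^2+z^2=x^3-x\neq0.
\end{equation}

a) For every solution, the quaternion class $(-1,x)$ is trivial at all finite places not dividing $2$.

b) Every class of $\Br F$ that is trivial at all finite places equals $(-1,x)$ for some solution.
\end{lem}

\begin{proof}
a) Let $w$ be such a place. We may assume that $-1$ is not a square in $F_w$. Then $F_w(\sqrt{-1})$ is unramified and $w(x^3-x)$ is even. This integer is $w(x)$ if $w(x)>0$, and $3w(x)$ if $w(x)<0$. So $w(x)$ is even and $x$ is a local norm.

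b) The point $P_0=(x,y,z)=(9,24,12)$ gives the zero class. A non-zero class as in the statement is ramified exactly at a non-empty set $\Sigma$ of real places, of even cardinality. In particular $\sqrt{-1}\notin F$.

Let $V$ be the Ch\^atelet surface over $\Q$ that compactifies (\ref{surface}). The Galois action on the lattice $\Pic\overline V$ factors through $\Gal(\Q(\sqrt{-1})/\Q)$. Thus $H^1(\Q,\Pic\overline V)\to H^1(F,\Pic\overline V)$ is bijective. As $V$ is geometrically rational, it follows that $\Br V_F$ is generated by $\Br F$ and the image of $\Br V$.

Choose $P_1\in V(\R)$ with $x=-1/2$. Consider the adelic point of $V_F$ equal to $P_1$ at the places of $\Sigma$ and to $P_0$ elsewhere. Its Brauer--Manin pairing with $\alpha\in\Br V$ is
\[ |\Sigma|\,\bigl(\inv_\R\alpha(P_1)-\inv_\R\alpha(P_0)\bigr)=0. \]
On a Ch\^atelet surface over a number field, the rational points are dense in the Brauer--Manin set (\cite{CSS}, Theorem 8.11). Hence there is a solution close to this adelic point at the real places and at the places above $2$. For this solution, $x$ is a square at the places above $2$ and is negative exactly at the places of $\Sigma$. By a), the class $(-1,x)$ has the required invariants.
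\end{proof}

\begin{prop}\label{brauer}
For an Azumaya algebra $A$ over an \'etale $K$-algebra $F$, the property ``$A$ is split at every $w\notin S$'' is diophantine.
\end{prop}

\begin{proof}
Let $n$ be the degree of $A$ and $d=[F:K]$. Take $E$ as in Lemma~\ref{killfinite} with $N=n\cdot d!$, and put $F'=F\otimes_KE$. The local degrees of $F'/F$ above the finite places of $S$ are divisible by $n$. Above each $w\notin S$, the algebra $F'$ has a place of local degree one.

If $A$ is split outside $S$, then $A_{F'}$ is split at all finite places. Apply Lemma~\ref{chatelet}~b) to each factor of $F'$. We get $x,y,z\in F'$ such that
\[ y^2+z^2=x^3-x\in F'^{*}\quad\text{and}\quad [A_{F'}]=(-1,x). \]
Conversely, if such elements exist, then $A_{F'}$ is split outside $S$ by Lemma~\ref{chatelet}~a), and hence so is $A$. The existence of $x,y,z$ is a diophantine condition.
\end{proof}

We now pass to finite modules. Let $M$ be a finite $\Ga$-module killed by $n$, let $c\in H^2(\Ga,M)$, and let $L/F$ be a Galois $\Ga$-algebra. Replace $\Ga$ by $\Ga\times\Gal(K(\mu_n)/K)$ and $L$ by $L\otimes_KK(\mu_n)$. This does not change $c_L$, and $\mu_n$ becomes a $\Ga$-submodule of $L^*$. Put $M'=\Hom(M,\mu_n)$.

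Let $m\in M'$, with stabilizer $\Ga_m$. The class $m_*(c|_{\Ga_m})\in H^2(\Ga_m,\mu_n)$ defines a crossed product algebra $A_m(c,L)$ over $L^{\Ga_m}$. For every place $w$ of $F$ we have
\begin{equation}\label{duality}
c_L\text{ is trivial at }w\iff\text{every }A_m(c,L)\text{ is split at all places above }w.
\end{equation}
The direct implication follows from functoriality. Conversely, if $c_L$ is non-trivial at $w$, local Tate duality gives an element $m\in M'$ fixed by $D_w$ such that $m_*c_L\neq0$ in $\Br F_w$. The inclusion $D_w\subset\Ga_m$ defines a place of $L^{\Ga_m}$ with completion $F_w$, and $A_m(c,L)$ is not split there.

Combining (\ref{duality}) with Proposition~\ref{brauer}, we obtain:

\begin{prop}\label{htwo}
Let $M$ be a finite $\Ga$-module and $c\in H^2(\Ga,M)$. For a Galois $\Ga$-algebra $L/F$, the property ``$c_L$ is trivial at every $w\notin S$'' is diophantine.
\end{prop}

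Classes of degree one require information on decomposition groups.

\begin{theo}\label{decomp}
Let $\F$ be a set of $\ell$-subgroups of $\Ga$ which contains the cyclic ones and is stable under conjugation and under taking subgroups. For a Galois $\Ga$-algebra $L/F$, the property ``for every $w\notin S$, the Sylow $\ell$-subgroups of $D_w$ belong to $\F$'' is diophantine.
\end{theo}

\begin{proof}
We begin with $\Ga=(\Z/\ell)^2$ and $\F$ the set of cyclic subgroups. Then $L$ is a pair $\chi_1,\chi_2\in H^1(F,\Z/\ell)$, and the property says that $\chi_1,\chi_2$ are linearly dependent at every $w\notin S$. Let $\varepsilon\in H^1(K,\Z/\ell)$ be the class of $-1$ if $\ell=2$, and zero otherwise. Thus $\chi\cup\chi=\varepsilon\cup\chi$ for every $\chi$.

Fix $w\notin S$. We claim that $\chi_1,\chi_2$ are dependent at $w$ if and only if, for all $i,j\in\{1,2\}$, there is $x\in H^1(F_w,\Z/\ell)$ with
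\begin{equation}\label{test}
\chi_1\cup x=0,\qquad\chi_2\cup x=0,\qquad\varepsilon\cup x=\chi_i\cup\chi_j .
\end{equation}
Suppose first that they are independent. Since $w$ is finite and prime to $\ell$, they form a basis of $H^1(F_w,\Z/\ell)$, the field $F_w$ contains $\mu_\ell$, and the cup-product is non-degenerate. The first two equations force $x=0$, and the third one then fails for some $i,j$.

Suppose now that both are multiples of one class $\chi$. If $\chi_i\cup\chi_j=0$, take $x=0$. Otherwise $\ell=2$ and $\chi_i\cup\chi_j=\chi\cup\chi$. In this case $x=\chi+\varepsilon$ is a solution, because $\varepsilon\cup\varepsilon=(-1,-1)$ vanishes at $w$. This proves the claim.

View $(\chi_1,\chi_2,\varepsilon)$ as a Galois algebra under $\Delta=(\Z/\ell)^3$. Let
\[ 0\to(\Z/\ell)^3\to Q\to\Z/\ell\to0 \]
be the extension of $\Delta$-modules whose class is the identity of $\Hom(\Delta,(\Z/\ell)^3)$. Let $c_{ij}\in H^2(\Delta,Q)$ be the image of $(0,0,p_i\cup p_j)$, where $p_1,p_2,p_3$ are the coordinates of $\Delta$. By the long exact cohomology sequence, (\ref{test}) is soluble if and only if the twist of $c_{ij}$ is trivial at $w$. Proposition~\ref{htwo} now gives the result in this case.

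In general, let $\Phi(H)$ denote the Frattini subgroup of an $\ell$-group $H$. We claim that the property of the theorem is equivalent to the following one, which is diophantine by the first case:

\smallskip
$(*)$ for every $\ell$-subgroup $H\notin\F$ with $H/\Phi(H)\simeq(\Z/\ell)^2$, all decomposition groups of $L^{\Phi(H)}/L^H$ outside $S$ are cyclic.
\smallskip

The decomposition groups of $L/L^H$ above $w$ are the groups $H\cap gD_wg^{-1}$, $g\in\Ga$. If the property holds and $w\notin S$, these belong to $\F$. They are therefore proper subgroups of $H$ and do not surject onto $H/\Phi(H)$. This gives $(*)$.

Conversely, let $w\notin S$ and suppose that a Sylow $\ell$-subgroup $H$ of $D_w$ is not in $\F$. Then $H$ is not cyclic. It is generated by two elements, being the Galois group of a tame extension of local fields. So $H/\Phi(H)\simeq(\Z/\ell)^2$. As $H=H\cap D_w$ is a decomposition group of $L/L^H$, condition $(*)$ fails.
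\end{proof}

\begin{cor}\label{hone}
Let $M$ be a finite $\ell$-primary $\Ga$-module and $\eta\in H^1(\Ga,M)$. For a Galois $\Ga$-algebra $L/K$, the property ``$\eta_L$ is trivial at every $v\notin S$'' is diophantine.
\end{cor}

\begin{proof}
Inflation is injective in degree one, and so is restriction to a Sylow $\ell$-subgroup. Hence $\eta_L$ is trivial at $v$ if and only if $\eta$ vanishes on a Sylow $\ell$-subgroup of $D_v$. If this holds for all $v\notin S$, Chebotarev's theorem shows that $\eta$ vanishes on every cyclic subgroup of the image of $\Ga_K$ in $\Ga$.

The property is thus equivalent to the existence of a subgroup $\Ga'\subset\Ga$ and of a Galois $\Ga'$-algebra $L'$ inducing $L$, such that:
\begin{itemize}
\item $\eta$ vanishes on all cyclic subgroups of $\Ga'$;
\item $L'$ satisfies the condition of Theorem~\ref{decomp} for the set of $\ell$-subgroups of $\Ga'$ on which $\eta$ vanishes.
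\end{itemize}
There are finitely many choices for $\Ga'$, so this is diophantine.
\end{proof}

\section{Non-vanishing of cohomology classes}\label{nonvan}

We first treat Brauer classes. For $F=K$ the following statement is Hu's theorem \cite{Hu}. We need $F$ to vary, so we give a proof. As in \cite{Ko} and \cite{Mo}, the reciprocity law is used to force the existence of a ramified place.

\begin{prop}\label{nonsplit}
For an Azumaya algebra $A$ over an \'etale $K$-algebra $F$, the property ``$[A]\neq0$ in $\Br F$'' is diophantine.
\end{prop}

\begin{proof}
Let $n$ be the degree of $A$ and $d=[F:K]$. For each prime $\ell$ dividing $n$, fix an $\ell$-admissible set $S$. Consider the following data: such a prime $\ell$, an integer $1\leq j\leq n$, and a homomorphism from $F$ to an \'etale $K$-algebra $F'$ of degree at most $d\ell$, equipped with a primitive $\ell$-th root of unity. Put $\alpha=j[A_{F'}]$, and let $(a,b)$ denote the symbol of degree $\ell$ over $F'$.

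We claim that $[A]\neq0$ if and only if, for some such data, either $\alpha$ is non-trivial at a place of $S$, or there are $a,b,c\in F'^*$ such that
\begin{enumerate}
\item $\alpha=(a,b)$ and $(a,a)=0$;
\item $\sum_{w\in S}\inv_w(a,c)\neq0$;
\item for every $w\notin S$, either $a$ and $c$ are linearly dependent in $F_w'^*/F_w'^{*\ell}$, or $b/c\in F_w'^{*\ell}$.
\end{enumerate}
This will suffice. Indeed, the conditions at $S$ are diophantine by Lemma~\ref{fixed}, and condition 3 is an instance of Theorem~\ref{decomp} for the Kummer $(\Z/\ell)^3$-algebra defined by $a,b,c$.

Assume 1, 2 and 3. By 2 and the reciprocity law, $(a,c)$ is non-trivial at some $w\notin S$. Since $(a,a)=0$, the elements $a$ and $c$ are independent at $w$. By 3, we have $\alpha=(a,c)\neq0$ at $w$. Hence $[A]\neq0$.

Conversely, assume $[A]\neq0$. Choose a factor $F_0$ of $F$ and an integer $j$ such that $j[A_{F_0}]$ has prime order $\ell$, and put $F'=F_0(\mu_\ell)$. Then $\alpha$ has order $\ell$. We may assume that it is trivial at all places of $S$. Let $w_1$ be a place where $\alpha$ ramifies, and let $w_0\in S$ be a finite place prime to $\ell$.

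By weak approximation, choose $a\in F'^*$ which is a unit and not an $\ell$-th power at $w_0$ and at each ramified place of $\alpha$. If $\ell=2$, we can take $a$ to be a sum of two squares, since a unit at an odd place is locally such a sum. Thus $(a,a)=(a,-1)=0$ for every $\ell$.

Let $\alpha_0\in\Br F'$ have the same invariant as $\alpha$ at $w_1$, the opposite invariant at $w_0$, and invariant zero elsewhere. The field $F'(\sqrt[\ell]a)$ splits $\alpha$ and $\alpha_0$. So $\alpha=(a,b)$ and $\alpha_0=(a,c)$ for some $b,c$, and conditions 1 and 2 hold.

Let $T$ be the finite set of places $w\notin S$ with $w(a)\neq0$; it does not contain $w_1$. For the extension $F'(\sqrt[\ell]a)/F'$, the element $c$ is a local norm at the places of $T$, and $b/c$ is a local norm at $w_1$. By weak approximation, we can multiply $c$ by a global norm so that $c$ becomes an $\ell$-th power at the places of $T$ and $b/c$ becomes an $\ell$-th power at $w_1$. This does not change $(a,c)$.

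At any other $w\notin S$, the element $a$ is a unit and $(a,c)$ is trivial. Hence $a$ is a local $\ell$-th power or $\ell$ divides $w(c)$. The units modulo $\ell$-th powers form a cyclic group, so $a$ and $c$ are dependent in both cases. This proves 3.
\end{proof}

The following elementary lemma keeps our auxiliary Galois algebras of bounded degree.

\begin{lem}\label{bound}
Let $Q$ be a finite $\Ga_K$-module. Every class in $H^2(K,Q)$ is inflated from a finite quotient of $\Ga_K$ whose order is bounded in terms of $|Q|$.
\end{lem}

\begin{proof}
Put $n=|Q|$. Over an extension of bounded degree that splits $Q$ and contains $\mu_n$, the class becomes a tuple of Brauer classes killed by $n$. Period equals index over number fields, so the class vanishes on an open subgroup $U\subset\Ga_K$ of bounded index.

Let $\mathcal E$ be the corresponding extension of $\Ga_K$ by $Q$. It has a section over $U$. The normal core $U'$ of the image of this section is open of bounded index in $\mathcal E$, and $U'\cap Q=1$. Thus $\mathcal E$ is the pull-back of the finite extension $\mathcal E/U'$.
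\end{proof}

\begin{theo}\label{nonzero}
Let $\Ga$ be a finite group, $M$ a finite $\Ga$-module and $\beta\in H^2(\Ga,M)$. For a Galois $\Ga$-algebra $L/K$, the property ``$\beta_L\neq0$ in $H^2(K,M_L)$'' is diophantine. Equivalently, the insolubility of an embedding problem with finite abelian kernel is diophantine.
\end{theo}

\begin{proof}
By treating the primary components separately, we may assume that $M$ is killed by a power $n$ of a prime $\ell$. Fix an $\ell$-admissible set $S$ and a finite place $v_0\in S$. Enlarge $\Ga$ and $L$ as before (\ref{duality}), so that $\mu_n$ and $M'=\Hom(M,\mu_n)$ are $\Ga$-modules.

Consider data consisting of a homomorphism of finite groups $\Ga_1\to\Ga$, an exact sequence of $(\Z/n)[\Ga_1]$-modules
\begin{equation}\label{ext}
0\to\mu_n\xrightarrow{i}Q\xrightarrow{p}M\to0,
\end{equation}
and a class $\gamma\in H^2(\Ga_1,Q)$. The sequence (\ref{ext}) splits as a sequence of abelian groups, so it is classified by an element of $H^1(\Ga_1,M')$. A \emph{certificate} for $L$ is such a datum, together with a Galois $\Ga_1$-algebra $L_1/K$ inducing $L$, such that
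\begin{enumerate}
\item $p_*\gamma_{L_1}=\beta_L$;
\item the twist of (\ref{ext}) by $L_1$ splits over every completion of $K$;
\item $\gamma_{L_1}$ is non-trivial at $v_0$ and trivial at all other places.
\end{enumerate}
For a fixed datum these conditions are diophantine. Condition 1 is the vanishing of a class of degree two. Outside $S$, conditions 2 and 3 are covered by Corollary~\ref{hone} and Proposition~\ref{htwo}; at $S$ they are covered by Lemma~\ref{fixed}. For any constant $C$ there are finitely many data with $|\Ga_1|\leq C$, up to isomorphism. In view of Proposition~\ref{nonsplit}, it is enough to prove the following, with $C$ depending only on $\Ga$, $M$ and $n$:

\smallskip
\emph{The class $\beta_L$ is non-zero if and only if some algebra $A_m(\beta,L)$ is non-split, or $L$ has a certificate with $|\Ga_1|\leq C$.}
\smallskip

Suppose that $\beta_L=0$. Then all the $A_m(\beta,L)$ are split. Assume that there is a certificate. By 1, we have $\gamma_{L_1}=i_*\alpha$ with $\alpha\in H^2(K,\mu_n)\subset\Br K$. By 2, the map $i_*$ is injective over every completion. By 3, the class $\alpha$ is then ramified at $v_0$ and nowhere else. This contradicts the reciprocity law.

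Suppose now that $\beta_L\neq0$ and that all the $A_m(\beta,L)$ are split. By (\ref{duality}), $\beta_L$ is trivial at every place. The Poitou--Tate pairing between the everywhere locally trivial classes of $H^2(K,M_L)$ and of $H^1(K,M'_L)$ is perfect (\cite{Mi}, Theorem I.4.10). So there is an everywhere locally trivial class in $H^1(K,M'_L)$ that pairs non-trivially with $\beta_L$.

We recall the definition of this pairing (\cite{Mi}, I.4), writing $\mu_n$ additively. Let $\eta$ be a cocycle for the class just chosen, and $f$ a cocycle for $\beta_L$. The group $H^3(K,\mu_n)$ injects into the product of its archimedean localizations. Hence $\eta\cup f=-de$ for some $2$-cochain $e$. Over $K_v$, write $\eta=dm_v$ with $m_v\in M'$. Let $c_v\in H^2(K_v,\mu_n)$ be the class of $e+m_v\cup f$. Up to sign, the value of the pairing is the finite sum
\begin{equation}\label{pt}
\sum_v\inv_vc_v\neq0 .
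\end{equation}

Define a $\Ga_K$-module $Q=\mu_n\times M$ by
\[ g(z,m)=(gz+\eta_g(gm),\,gm). \]
It is an extension of $M_L$ by $\mu_n$. The pair $(e,f)$ is a $2$-cocycle with values in $Q$, and its class $\gamma'$ lifts $\beta_L$. Over $K_v$, the map $r_v(z,m)=z+m_v(m)$ is an equivariant retraction of $i$, and $r_{v*}\gamma'=c_v$. Since $\beta_L$ is trivial at $v$, we get $\gamma'=i_*c_v$ in $H^2(K_v,Q)$.

Choose $\alpha\in H^2(K,\mu_n)$ whose localization is $c_v$ for every $v\neq v_0$, and put $\gamma''=\gamma'-i_*\alpha$. This class lifts $\beta_L$ and is trivial at all $v\neq v_0$. At $v_0$, its image under $r_{v_0}$ has invariant (\ref{pt}), so it is non-trivial there.

Finally, $|Q|=n|M|$. By Lemma~\ref{bound}, the class $\gamma''$, the module $Q$ and the algebra $L$ all come from a quotient $\Ga_1$ of $\Ga_K$ of bounded order. This is the required certificate.
\end{proof}

\section{Homogeneous spaces}\label{homog}

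We shall use the following known results.

\begin{itemize}
\item[(A)] Over a field of characteristic zero, the quotient of a homogeneous space of a linear group by a normal subgroup exists, and a homogeneous space of a unipotent group has a rational point (\cite{Bo2}, \S3).

\item[(B)] Let $Y$ be a homogeneous space of a semisimple simply connected group, whose geometric stabilizers are connected and have no non-trivial characters. Over a $p$-adic field, $Y$ has a rational point. Over a number field, $Y$ has a rational point as soon as it has points in the real completions (\cite{Bo1}, Theorems 7.2 and 7.3).

\item[(C)] For a $K$-torus $T$, the group $T(K)$ is dense in the product of the $T(K_v)$ over the real places (\cite{Sa}, Corollaire 3.5).

\item[(D)] The monic polynomials of given degree with no root in $K$ form a diophantine set \cite{Di}. By stratifying the base, it follows that $N(C/B)$ is diophantine for every finite \'etale morphism $C\to B$.
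\end{itemize}

The next reduction is due to Borovoi (\cite{Bo2}; see also \cite{BCS}). We recall the construction, since we shall apply it at the generic point of a family.

\begin{lem}\label{abel}
Let $k$ be a field of characteristic zero. Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with connected geometric stabilizers. There are smooth surjective $k$-morphisms
\[ X\longrightarrow X_1\longleftarrow Y\longrightarrow Z \]
such that
\begin{enumerate}
\item the fibres of $X\to X_1$ are homogeneous spaces of a unipotent $k$-group;
\item $Y\to X_1$ is a torsor under a quasi-trivial $k$-torus;
\item the fibres of $Y\to Z$ are homogeneous spaces of a semisimple simply connected $k$-group, with geometric stabilizers as in {\rm (B)};
\item $Z$ is a torsor under a $k$-torus $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the unipotent radical of $G$ and put $X_1=X/U$. Choose a $z$-extension $G_1\to G/U$: its kernel is a torus, and the derived group $G'$ of $G_1$ is simply connected. Then $X_1$ is a homogeneous space of $G_1$ with connected stabilizers.

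Choose a finite extension $k'/k$ and a point $x\in X_1(k')$, with stabilizer $H$, such that the maximal toric quotient $H^\tor$ is split. The group $H_0=\ker(H\to H^\tor)$ is connected and has no non-trivial geometric characters. In particular it is contained in $G'_{k'}$. The map $G_{1,k'}/H_0\to X_{1,k'}$ is a $G_1$-equivariant torsor under $H^\tor$. Let $Y\to X_1$ be its Weil restriction along $X_{1,k'}\to X_1$. This is a $G_1$-equivariant torsor under the quasi-trivial torus $P=R_{k'/k}H^\tor$.

Thus $Y$ is a homogeneous space of $G_1\times P$. The stabilizer of a geometric point above $x$ is the graph of a homomorphism from $H$ to $P$, one of whose components is $H\to H^\tor$ up to sign. Its intersection with $G'\times1$ is therefore $H_0$. Put $Z=Y/G'$. It is a homogeneous space of the torus $(G_1/G')\times P$, hence a torsor under a quotient torus $T$.
\end{proof}

\begin{prop}\label{generic}
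In the setting of Theorem~\ref{main}, assume that $B$ is integral, that the generic fibre of $G$ is connected and that the generic fibre of $X$ is non-empty. After replacing $B$ by a dense open subset, there are a torsor $B'\to B$ under a finite group $\Ga$, a finite $\Ga$-module $M$ and a class $\beta\in H^2(\Ga,M)$ with the following properties. For $b\in B(K)$, let $\beta_b$ be the twist of $\beta$ by $B'_b$. Then:

a) $X_b(K)\neq\emptyset$ if and only if $\beta_b=0$ and $X_b(K_v)\neq\emptyset$ for every real place $v$;

b) for $v$ finite, $X_b(K_v)\neq\emptyset$ if and only if $\beta_b$ is trivial at $v$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{abel} over $k=K(B)$. Over a finite extension of $k$, the varieties of the lemma become quotients of linear groups by subgroups, and the maps become the natural projections. These groups and quotients spread out, as do their unipotent radicals and their semisimple and toric parts. After shrinking $B$, the diagram is therefore defined over $B$, the group $T$ is a $B$-torus, and properties 1 to 4 hold in every fibre.

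Let $b\in B(K)$. By (A) and Hilbert's Theorem 90, $X_b$ has a point in a given extension of $K$ if and only if $Y_b$ has one. For $v$ finite, (B) shows that $Y_b(K_v)\neq\emptyset$ if and only if $Z_b(K_v)\neq\emptyset$.

Suppose that $Z_b(K)\neq\emptyset$ and that $Y_b(K_v)\neq\emptyset$ for all real $v$. The image of $Y_b(K_v)$ in $Z_b(K_v)$ is open, by smoothness. By (C), some $z\in Z_b(K)$ lies in all these images. By (B), the fibre $Y_z$ has a $K$-point. Hence $X_b(K)\neq\emptyset$ if and only if $Z_b$ is trivial and $X_b$ has points in all real completions.

It remains to detect the triviality of $Z_b$. We may assume that $T$ is split by a Galois \'etale cover of $B$, say of degree $n$. Then $n$ kills $H^1(K,T_b)$, so the boundary map
\[ \partial:H^1(K,T_b)\to H^2(K,T_b[n]) \]
is injective. The same holds over each $K_v$. At the generic point, the class $\partial[Z]\in H^2(B,T[n])$ is inflated from a class $\beta\in H^2(\Ga,M)$, where $\Ga$ is the group of a finite Galois extension of $k$ and $M=T[n](\bar k)$. \'Etale cohomology commutes with the limit over the dense affine open subsets of $B$. So, after shrinking $B$ again, this extension comes from a $\Ga$-torsor $B'\to B$ and $\partial[Z]$ is the twist of $\beta$ by $B'$. Then $\partial[Z_b]=\beta_b$ for all $b$, which proves a) and b).
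\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By noetherian induction, we may assume that $B$ is integral and replace it by any dense open subset. If the generic fibre of $X$ is empty, there is nothing to prove.

Assume first that the fibres of $G$ are connected, and apply Proposition~\ref{generic}. We may take $B$ affine and $\mathcal O_{B'}$ free over $\mathcal O_B$. The structure constants of $B'_b$ are then regular functions of $b$. By Theorem~\ref{nonzero}, the set of $b$ with $\beta_b\neq0$ is diophantine. For $v$ real, the set of $b$ with $X_b(K_v)=\emptyset$ is diophantine by Lemma~\ref{fixed}~a). The union of these sets is $N(X/B)$. This proves the theorem for groups with connected fibres, over any base.

In general, let $G^0$ be the identity component of the generic fibre of $G$. The quotient of the generic fibre of $X$ by $G^0$ is finite \'etale. After shrinking $B$, we obtain a factorization $X\to C\to B$, where $C\to B$ is finite \'etale of some degree $d$, and where the fibres of $X\to C$ are homogeneous spaces of a model of $G^0$ with connected stabilizers. By the first case, $N(X/C)$ is diophantine.

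Let $C_r\to B$ be the scheme of ordered $r$-tuples of distinct points in the fibres of $C\to B$, with $C_0=B$. A point of $C_r(K)$ above $b$ lists all the $K$-points of $C_b$ if and only if it belongs to $N(C_{r+1}/C_r)$. This set is diophantine by (D). Now $b\in N(X/B)$ if and only if, for some $0\leq r\leq d$, there is a point $(c_1,\dots,c_r)\in N(C_{r+1}/C_r)$ above $b$ with every $c_i\in N(X/C)$. This is a diophantine condition.
\end{proof}

\begin{rema}
{\rm The connectedness of the stabilizers is needed for the reduction to a class in abelian cohomology. Theorem~\ref{nonzero} also covers the homogeneous spaces of ${\rm SL}_n$ attached to embedding problems with finite abelian kernel. We prove nothing about non-abelian finite stabilizers.}
\end{rema}

\section{Applications}\label{appl}

In the first application there is no hypothesis on the stabilizers.

\begin{cor}\label{orbits}
Let $G$ be a linear algebraic $K$-group acting on a $K$-variety $V$. Then
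\[ \{(x,y)\in V(K)^2 : y\notin G(K)x\} \]
is diophantine.
\end{cor}

\begin{proof}
Take $B=V\times V$ and $X=\{(g,x,y):gx=y\}$. The fibre above $(x,y)$ is empty or is a torsor under the stabilizer of $x$. These stabilizers form an affine $B$-group scheme of finite type, so Theorem~\ref{main} applies.
\end{proof}

For example, non-isomorphism of $n$-dimensional $K$-algebras (associative, Lie, or arbitrary) is a diophantine condition on their structure constants. The same holds for the inequivalence of tensors, or of systems of forms, of given type.

\begin{cor}\label{norms}
For every $d\geq1$, the set of pairs $(f,x)$, where $f\in K[t]$ is monic and separable of degree $d$ and $x\in K^*$ is not a norm from $K[t]/(f)$, is diophantine. In particular, $K^*\setminus N_{L/K}(L^*)$ is diophantine for every finite extension $L/K$.
\end{cor}

\begin{proof}
The norm equation defines a torsor under the norm one torus of $K[t]/(f)$.
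\end{proof}

\begin{cor}
In the setting of Theorem~\ref{main}, assume that $G$ has connected fibres. Then the set of $b\in B(K)$ such that $X_b$ has points in all completions of $K$ is diophantine. So is the set of $b$ such that $X_b$ is a counterexample to the Hasse principle.
\end{cor}

\begin{proof}
By noetherian induction we may use Proposition~\ref{generic}. The first condition says that $\beta_b$ is trivial at all finite places and that $X_b$ has points in all real completions. It is diophantine by Proposition~\ref{htwo} and Lemma~\ref{fixed}. The second set is the intersection of the first with $N(X/B)$.
\end{proof}

Finally, let $K_1\subset K_2$ be two elementary extensions of $K$; the inclusion of $K_1$ in $K_2$ is not assumed to be elementary. Answering a question of Koenigsmann, Dittmann \cite{Di} showed that $K_1$ is algebraically closed in $K_2$. This is the zero-dimensional case of the following statement.

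\begin{cor}
Let $X$ be a homogeneous space of a linear $K_1$-group, with connected geometric stabilizers. If $X(K_2)\neq\emptyset$, then $X(K_1)\neq\emptyset$. In particular, the map $H^1(K_1,G)\to H^1(K_2,G)$ is injective for every linear $K_1$-group $G$.
\end{cor}

\begin{proof}
By spreading out over a finitely generated $K$-subalgebra of $K_1$, we can write $X=\mathcal X_b$, where $\mathcal X\to B$ is a family as in Theorem~\ref{main} and $b\in B(K_1)$. The theorem gives $W\to B$ such that $B(K)$ is the disjoint union of the images of $\mathcal X(K)$ and $W(K)$. This is a first-order statement with parameters in $K$, so it also holds over $K_1$ and over $K_2$. If $X(K_1)=\emptyset$, then $W_b(K_1)\neq\emptyset$. Hence $W_b(K_2)\neq\emptyset$, and $X(K_2)=\emptyset$. The last assertion follows by applying this to the scheme of isomorphisms between two $G$-torsors.
\end{proof}

\begin{thebibliography}{NSW}

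\bibitem[Bo1]{Bo1} M. Borovoi: {\it Abelianization of the second nonabelian Galois cohomology}, Duke Math. J. {\bf 72}, 217--239 (1993).

\bibitem[Bo2]{Bo2} M. Borovoi: {\it The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer}, J. reine angew. Math. {\bf 473}, 181--194 (1996).

\bibitem[BCS]{BCS} M. Borovoi, J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov: {\it The elementary obstruction and homogeneous spaces}, Duke Math. J. {\bf 141}, 321--364 (2008).

\bibitem[CSS]{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer: {\it Intersections of two quadrics and Ch\^atelet surfaces II}, J. reine angew. Math. {\bf 374}, 72--168 (1987).

\bibitem[CV]{CV} J.-L. Colliot-Th\'el\`ene, J. Van Geel: {\it Le compl\'ementaire des puissances $n$-i\`emes dans un corps de nombres est un ensemble diophantien}, Compos. Math. {\bf 151}, 1965--1980 (2015).

\bibitem[Di]{Di} P. Dittmann: {\it Irreducibility of polynomials over global fields is diophantine}, Compos. Math. {\bf 154}, 761--772 (2018).

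\bibitem[EM]{EM} K. Eisentr\"ager, T. Morrison: {\it Universally and existentially definable subsets of global fields}, Math. Res. Lett. {\bf 25} (2018); arXiv:1609.09787.

\bibitem[Hu]{Hu} G. Hu: {\it Diophantine definitions of nonsplitting for central simple algebras over global fields}, arXiv:2611.10924 (2026).

\bibitem[Ko]{Ko} J. Koenigsmann: {\it Defining $\Z$ in $\Q$}, Ann. of Math. {\bf 183}, 73--93 (2016).

\bibitem[Ma]{Ma} B. Mazur: {\it The topology of rational points}, Experiment. Math. {\bf 1}, 35--45 (1992).

\bibitem[Mi]{Mi} J. S. Milne: {\it Arithmetic Duality Theorems}, second edition, BookSurge, 2006.

\bibitem[Mo]{Mo} T. Morrison: {\it Diophantine definability of nonnorms of cyclic extensions of global fields}, Trans. Amer. Math. Soc. {\bf 372} (2019); arXiv:1710.07357.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt, K. Wingberg: {\it Cohomology of Number Fields}, second edition, Springer, 2008.

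\bibitem[Po]{Po} B. Poonen: {\it The set of nonsquares in a number field is diophantine}, Math. Res. Lett. {\bf 16}, 165--170 (2009).

\bibitem[Sa]{Sa} J.-J. Sansuc: {\it Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. {\bf 327}, 12--80 (1981).

\end{thebibliography}
\end{document}
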